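\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title{No three origami curves meet on the quaternion origami curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $C(W)\subset M_3$ be the Teichm\"uller curve of the quaternion origami. Herrlich and
Schmith\"usen showed that infinitely many other origami curves meet it. We determine all such
intersections and prove that no point of $C(W)$ lies on two other origami curves. We deduce a
closed formula for the number of points in which $C(W)$ meets origami curves with $n$ squares.
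\end{abstract}

\vskip 8mm

An origami is a covering of a torus that is branched over one point. Varying the torus gives an
algebraic curve in moduli space, its origami curve. Two such curves meet when one Riemann surface
is an origami in two different ways.\\[2mm]
The first examples are due to Herrlich and Schmith\"usen \cite{HS1}. They found infinitely many
origami curves that meet the curve $C(W)\subset M_3$ of the quaternion origami $W$, and in
\cite{HS2} they studied the Veech groups and the closure of these curves. Torres-Teigell and
Zachhuber \cite{TZ} later counted the orbifold points of the nonarithmetic Prym--Teichm\"uller
curves in genus 3; those of order 2 and 4 lie on $C(W)$.\\[2mm]
In this note we describe the intersection of $C(W)$ with all origami curves. Our main result,
Theorem~\ref{main} in Section~\ref{four}, is that \emph{every point of $C(W)$ lies on at most one
other origami curve}. There are no exceptional points. As a consequence the intersection points can
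be counted exactly, see Theorem~\ref{count}. The curve $C(W)$ meets another origami curve with $n$
squares if and only if $n$ is even and different from 2, 4 and 8. The number of distinct points
obtained with $n\le X$ is asymptotic to
\[\frac{X^3}{72\,\pi\,\zeta(3)}.\]
The points constructed in \cite{HS1} have density zero among these, since their number grows like
$X^2$. Both theorems concern origami curves; we make no claim about further Teichm\"uller curves
through the same points.\\[2mm]
The second origami structure on a point of $C(W)$ comes from a tangency, in the square of an
elliptic curve, between the image of the Riemann surface and a torsion translate of an elliptic
curve. Finiteness theorems for such tangencies on a fixed curve are known, see \cite{MM} for tori
and \cite{BCO} for split semiabelian varieties. We need uniqueness throughout a family and proceed
differently. In Section~\ref{two} we use the prime 3 to rule out the additional maps to elliptic
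curves that exist at points with complex multiplication by $\QQ(i)$. In Section~\ref{three} we use
the prime 2 to prove uniqueness. Three ideas are borrowed from the study of torsion points on
curves: Coleman's use of $p$-adic integrals \cite{Co}, Raynaud's reduction modulo $p^2$ \cite{Ra},
and Boxall's use of Galois elements that move a torsion point by a point of small order \cite{Bo}.

\section{Origami structures on the points of $C(W)$}\label{one}

In \ref{forms} we fix the terminology. In \ref{family} we list the candidates for a second origami
structure, and in \ref{padic} we state the $p$-adic condition that they have to satisfy.
Throughout, $k=\QQ(i)$ and $\varpi=1+i$.

\subsection{Origami forms}\label{forms}
Let $\omega\ne0$ be a holomorphic 1-form on a compact Riemann surface $X$ of genus at least 2. We
call $\omega$ an {\it origami form} if its integrals over the paths with end points in its zero set
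generate a lattice $\Lambda\subset\CC$. Integration then defines an origami $X\to\CC/\Lambda$. The
origami curves through $X$ are exactly the Teichm\"uller curves generated by the origami forms on
$X$. A Teichm\"uller disk determines its form up to a scalar, so the degree of $X\to\CC/\Lambda$
depends only on the origami curve. We call it the {\it number of squares} of the curve. For $C(W)$
it is 8. See \cite[Sections 1 and 2]{HS2} for background.

\subsection{The family and its maps to elliptic curves}\label{family}
By \cite[Section 1.4]{HS1} and \cite[Section 3.3]{HS2}, $C(W)$ is generated by $dx/y^2$ on the
quartics
\[W_a:\ y^4=f(x):=x^4+2ax^2+1,\qquad a\ne\pm1 .\]
Let $c(x,y)=(x,iy)$, and let $q(x,y)=(x,y^2)$ be the map to $E_a:w^2=f(x)$. The invariant
$j(a)=64(a^2+3)^3/(a^2-1)^2$ of $E_a$ is a coordinate on $C(W)$. The letter $R$ denotes any of the
four points with $y=0$, and $q(R)$ is the origin of $E_a$. We put
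\[\omega_t=(x-t)\,dx/y^3\quad(t\in\CC),\qquad \omega_\infty=dx/y^3 .\]
The maps $x\mapsto ix$ and $x\mapsto\frac{1+x}{1-x}$ generate the octahedral group $\Sym$. They
lift to isomorphisms $W_a\to W_{a'}$ with $a'=-a$ and $a'=\frac{3-a}{1+a}$, respectively. Thus
$\Sym$ acts on the pairs $(a,t)$, and its orbits on the $a$-line are the fibres of $j$. The
subgroup $V=\{x\mapsto\pm x^{\pm1}\}$ fixes $a$. The group $\Sym$ permutes the three sets
$\{0,\infty\}$, $\{\pm1\}$, $\{\pm i\}$ and is transitive on their union $\Omega$.\\[2mm]
Let $E$ be the lemniscatic elliptic curve $D^2=1-S^4$, with origin $(0,1)$ and invariant form
$\omega_E=dS/D$. We write $Q=S^4$ and $\hat D=2/D^2-1$. The coordinates of points
$z,z',z_0,\dots$ are denoted by $(S,D)$, $(S',D')$, $(S_0,D_0),\dots$. The kernel of $\varpi$
consists of $0$ and $M=(0,-1)$, and the other two points of order 2 are the poles $F$, $F+M$ of
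$S$. We shall use the classical formulas
\begin{gather}
iz=(iS,D),\quad z+M=(-S,-D),\quad z+F=\Big(\frac iS,\frac{-iD}{S^2}\Big),\quad
\varpi z=\Big(\frac{\varpi S}{D},\hat D\Big),\label{cm}\\
S(z+z')=\frac{SD'+S'D}{1+S^2S'^2}=\frac{S^2-S'^2}{SD'-S'D},\label{addS}\\
D(z+z')=\frac{DD'(1-S^2S'^2)-2SS'(S^2+S'^2)}{(1+S^2S'^2)^2}.\label{addD}
\end{gather}
Choose $\mu$ with $\mu^4=1-a^2$. Then
\[\kappa_0=\Big(\frac{\mu x}{y},\frac{1+ax^2}{y^2}\Big),\qquad
\kappa_1=\Big(\frac{\mu}{y},\frac{a+x^2}{y^2}\Big)\]
are morphisms $W_a\to E$ of degree 2. They pull $\omega_E$ back to $\mu\,dx/y^3$ and
$-\mu x\,dx/y^3$. Hence $(q,\kappa_0,\kappa_1)$ induces an isogeny from the Jacobian of $W_a$ to
$E_a\times E\times E$. A {\it mixed form} is a nonzero multiple of $\phi^*\omega_E$, where
$\phi=\alpha\circ q+b_0\kappa_0+b_1\kappa_1$ with an isogeny $\alpha:E_a\to E$ and
$b_0,b_1\in\ZZ[i]$ not both zero.

\begin{prop}\label{list}
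{\bf a)} Let $\phi$ be a nonconstant morphism from $W_a$ to an elliptic curve such that $\phi(R)$
is a torsion point. The pullback $\omega$ of the invariant form is an origami form if and only if
$\phi$ maps all zeros of $\omega$ to torsion points.\\[1mm]
{\bf b)} An origami form on $W_a$ is a multiple of $dx/y^2$, or a multiple of $\omega_t$ with
$t\in\PP^1(k)$, or a mixed form.
\end{prop}
\begin{proof}
a) The form $\omega$ is an origami form if and only if the images of its zeros differ by torsion
points. Their sum, with multiplicities, is $4\phi(R)$ because $4R$ is a canonical divisor.\\
b) An origami form comes from an elliptic quotient $E'$ of the Jacobian. If $E'$ is not isogenous
to $E$, the form is a multiple of $dx/y^2$. Otherwise we may take $E'=E$, and a multiple of the
quotient map factors through $E_a\times E\times E$.
\end{proof}

We call $(a,t)$ an {\it origami pair} if $\omega_t$ is an origami form on $W_a$. The set of these
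pairs is stable under $\Sym$. By the proposition, $(a,t)$ is an origami pair if and only if
$t=b_0/b_1$ with $b_0,b_1\in\ZZ[i]$ and $b_0\kappa_0(P)+b_1\kappa_1(P)$ is a torsion point for the
points $P$ with $x(P)=t$. The origamis of \cite{HS1} are those with $t\in\Omega$.

\subsection{$p$-adic integrals}\label{padic}
For a prime $p$ we fix a field isomorphism $\CC\cong\overline\QQ_p$ and normalize the valuation by
$v(p)=1$. Let $\log:E(\overline\QQ_p)\to\overline\QQ_p$ be the logarithm with differential
$\omega_E$. It is $\ZZ[i]$-linear and Galois equivariant, and its kernel is the torsion subgroup.

For a holomorphic form $\omega$ on $W_a$, let $\int^P\omega$ be the value of the corresponding
logarithm of the Jacobian at the class of $P-R$. It does not depend on the choice of $R$, is linear
in $\omega$, and is compatible with morphisms. On an open disk in $W_a$ it is a termwise primitive
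of the power series of $\omega$, see \cite{Co} and \cite[Section 3]{KRZ}. By
Proposition~\ref{list}\,a), an origami form satisfies
\begin{equation}\label{zero}
\int^P\omega=0\quad\mbox{for every zero $P$ of $\omega$.}
\end{equation}

\section{Mixed forms}\label{two}

In this section we show that a mixed form is never an origami form. We take $p=3$ and write $\ZZ_9$
for the ring of integers of $\QQ_9=\QQ_3(i)$.

\subsection{Reduction modulo 3}
Suppose that $E_a$ is isogenous to $E$. Then it has supersingular reduction. So $v(j(a))>0$, which
means $v(a)>0$. Thus $\mu$ is a unit, and $W_a$ reduces to the smooth curve $y^4=x^4+1$. Choose an
isogeny $\gamma:E\to E_a$ with cyclic kernel and write $\gamma^*(dx/w)=m\,\omega_E$.

\begin{prop}\label{dich}
{\rm(i)} If $3\nmid\deg\gamma$, then $a\in3\ZZ_9$ and $m,\mu\in\ZZ_9^\times$.\\
{\rm(ii)} If $3\mid\deg\gamma$, then $v(a)\le\frac14$ and $\frac14\le v(m)<\frac38$.
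\end{prop}
\begin{proof}
(i) The Galois group of $\QQ_9$ acts on the torsion points of $E$ of order prime to 3 through the
unramified character that sends Frobenius to $-3$. Therefore $E/\ker\gamma$ and its points of order
2 are defined over $\QQ_9$, and so is its Legendre parameter $(1-a)/2$. This gives $a\in3\ZZ_9$ and
$\mu\in\ZZ_9^\times$. The reduction $w^2=x^4+1$ of $E_a$ also has Frobenius $-3$ over $\FF_9$.
Hence $\gamma$ is defined over $\QQ_9$. Finally $m$ is a unit because $\deg\gamma$ is.\\[1mm]
(ii) We use the theorem of Katz and Lubin, \cite[Thm.~3.10.7]{Ka}, \cite[Thm.~3.3]{Bu}. Let $E'$
have supersingular reduction and let $h(E')\in(0,1]$ be the truncated valuation of its Hasse
invariant. If $h(E')<\frac34$, one subgroup of order 3 is canonical. Let $H$ be a subgroup of order
3 that is not canonical, and put $h'=\min(h(E')/3,\frac14)$. Then $h(E'/H)=h'$, and $E'[3]/H$ is
the canonical subgroup of $E'/H$. The two nonzero points of $H$ have valuation $h'/2$ in the formal
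group, so $E'\to E'/H$ acts on N\'eron differentials by a factor of valuation $h'$.

Write $\gamma$ as a chain of $r\ge1$ isogenies of degree 3, followed by one of degree prime to 3.
We have $h(E)=1$, and no step divides by a canonical subgroup because $\ker\gamma$ is cyclic. Thus
$v(m)=\frac14(1+3^{-1}+\dots+3^{1-r})$ and $h(E_a)=\frac14\,3^{1-r}$. The Hasse invariant of $E_a$
is $2a$.
\end{proof}

Over $\FF_9$ the equation $Y^4=X^4+Z^4$ is a Hermitian form. An $\FF_9$-rational line therefore
meets this curve either in four distinct $\FF_9$-points or in a single one. In the second case it
is a tangent.

\subsection{The zeros of a mixed form}

\begin{prop}\label{mixed}
No mixed form is an origami form.
\end{prop}
\begin{proof}
Suppose that $\omega$ is both. Every isogeny $E_a\to E$ is a $k$-multiple of the dual isogeny
$\hat\gamma$. After scaling we have
\[\omega=(y-L(x))\,dx/y^3,\qquad 0\ne L=L_1x+L_0,\quad L_0,L_1\in m\mu\,k .\]
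The zeros of $\omega$ are cut out by the line $y=L(x)$. Let $t\in\PP^1(k)$ be the root of $L$ and
put $\rho=\min(v(L_0),v(L_1))\in v(m)+\ZZ$. By Proposition~\ref{dich}, either $\rho\ge\frac14$, or
$\rho\le-\frac58$, or $\rho=0$ and (i) holds. So the following four cases are exhaustive.\\[2mm]
{\bf Case 1:} $\rho\ge\frac14$.\\
Choose $R=(x_0,0)$ with $v(L(x_0))=\rho$. On the residue disk of $R$, the function $y$ is a
coordinate, $x$ is an integral power series in $y^4$, and $dx/y^3=4\,dy/f'(x)$. Write
\[4/f'(x)=\sum g_ny^{4n},\qquad 4L(x)/f'(x)=\sum h_ny^{4n}.\]
Then $v(g_n)\ge v(g_0)=0$ and $v(h_n)\ge\rho$. In the reduction we have $f'(x)=x^3$ and
$x=x_0(1-y^4)^{1/4}\equiv x_0(1-y^4)$ modulo $y^{12}$. Hence $v(g_1)>0$ and $v(h_2)>\rho$.

The disk contains a zero $P$ of $\omega$, and $y_0=y(P)$ satisfies $v(L(x_0)/y_0-1)>0$. In
\[\int^P\omega=\sum_{n\ge0}\Big(\frac{g_ny_0^{4n+2}}{4n+2}-\frac{h_ny_0^{4n+1}}{4n+1}\Big)\]
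the term $n=0$ has valuation $2\rho$. For $n\ge1$ we have $v(y_0^{4n})\ge n$, and $n$ exceeds
$v(4n+2)$ and $v(4n+1)$, apart from the equalities $v(6)=1$ and $v(9)=2$. These two belong to $g_1$
and $h_2$. So all further terms have valuation greater than $2\rho$, which contradicts
(\ref{zero}).\\[2mm]
{\bf Case 2:} (i) holds and the line reduces to a tangent.\\
Up to a scalar, $\omega=\phi^*\omega_E$ with $\phi=b\,\hat\gamma\circ q+b_0\kappa_0+b_1\kappa_1$,
where $b,b_0,b_1\in\ZZ[i]$ are not all divisible by 3. Then $\phi^*\omega_E$ has nonzero reduction.
Its zeros lie in one residue disk. In a coordinate $u$ over $\ZZ_9$ they are the roots of a monic
polynomial congruent to $u^4$ modulo 3, so they satisfy $v(u)\ge\frac14$.

Let $P$ be one of them. The morphism $\phi$ extends to the smooth models, so $S(\phi-\phi(P))$ is
an integral power series $H(u)$. Its derivative reduces to a series of order 4. Hence the
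coefficient of $u^5$ is a unit, and $H$ has at most five zeros in the disk. At each zero of
$\omega$ we have $v(H)\ge\frac14$, and $\phi-\phi(P)$ takes a torsion value. The nonzero torsion
points of the formal group of $E$ have valuation at most $\frac18$. So $H$ vanishes at each zero of
$\omega$, to an order one greater than $\omega$ does. It follows that $\omega$ has a single zero.

As a binary form, $f$ is then $L^4+L'^4$ with a linear form $L'$. Hence $j(a)=1728$, and using
$\Sym$ we may assume $a=0$. Comparing Hessians shows that $L$ is $i^\nu$ or $i^\nu x$. An
automorphism of the Fermat curve $W_0$ now carries $\omega$ to a multiple of $\omega_{t'}$ with
$t'^4=-1$. This contradicts Proposition~\ref{list}\,b).\\[2mm]
{\bf Case 3:} $\rho\le-\frac58$, and we are not in Case 2.\\
Using $x\mapsto1/x$ we may assume $t\in\ZZ_9$. The line is $x-t=\varepsilon y$ with
$v(\varepsilon)\ge\frac58$. Under (i), $f(t)$ is a unit because the reduced line is not a tangent.
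Under (ii), $v(f(t))\le\frac14$ because $t^4+1$ is a unit or divisible by 3. The function
\[H(P)=\int^P\omega_t-\frac{x(P)-t}{y(P)}\int^P\frac{dx}{y^2}\]
satisfies $H\circ c=iH$. By (\ref{zero}) it therefore vanishes wherever
$(x-t)/y=i^\nu\varepsilon$.

Let $y_0^4=f(t)$ and $x=t+f(t)\xi$. On the disk $v(\xi)>0$ there is a branch $y=y_0Y(\xi)$, where
$Y$ is an integral power series with $Y(0)=1$. Take $u=\xi/Y$ as coordinate. Then
$(x-t)/y=y_0^3u$ and $dx/y^2=y_0^2\sum g_nu^n\,du$ with integral $g_n$ and $g_0=1$. It follows that
$d^2H/du^2=-y_0^5\sum g_nu^n$. For $u_0=\varepsilon/y_0^3$ we have $v(u_0)\ge\frac7{16}$ and
\[0=\frac14\sum_{\nu=0}^3(-1)^\nu H(i^\nu u_0)=-y_0^5\sum_{4\mid n}\frac{g_nu_0^{n+2}}{(n+1)(n+2)} .\]
Since $\frac{7n}{16}>\log_3(n+2)$ for $n\ge4$, the term $n=0$ has smaller valuation than all
others. This is a contradiction.\\[2mm]
{\bf Case 4:} (i) holds, $\rho=0$, and we are not in Case 2.\\
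The four zeros of $\omega$ are $\ZZ_9$-points. Their $x$-coordinates have four distinct reductions
in $\PP^1(\FF_9)=\Omega\cup\{x^4=-1\}$. Let $P$ be a zero. If $x(P)^4\equiv-1$ modulo 3, then
$y(P)\equiv0$, so $x(P)\equiv t$.

Suppose that $x(P)\equiv0$, and let $P'\equiv P$ be the point with $x(P')=0$. Since $\omega$
vanishes at $P$, termwise integration and (\ref{zero}) give $v(\int^{P'}\omega)\ge2$. The
involution $(x,y)\mapsto(-x,y)$ fixes $P'$ and negates $dx/y^2$ and $dx/y^3$. So the integrals of
these two forms vanish at $P'$. The point $\kappa_1(P')$ has $D=\pm a$. It lies in the residue disk
of a torsion point with $D=0$, on which $D$ is a coordinate. Hence $v(\log\kappa_1(P'))=v(a)$. We
conclude that $v(L_1)+v(a)\ge2$, that is, $t\equiv\infty$ or $9\mid a$.

The isomorphisms given by $\Sym$ are defined over $\ZZ_9$, so this argument applies at every point
of $\Omega$. For the sets $\{0,\infty\}$, $\{\pm1\}$, $\{\pm i\}$ the role of $a$ is played by $a$,
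$\frac{3-a}{1+a}$, $\frac{3+a}{1-a}$. At most one of these numbers is divisible by 9, and the
corresponding set accounts for at most two zeros. For any other zero, $x(P)$ modulo 3 is determined
by $t$. It equals $t$ if $t$ does not reduce into $\Omega$, and otherwise it is the second element
of the set that contains $t$. So there are at most three zeros, a contradiction.
\end{proof}

\section{Origami pairs at the prime 2}\label{three}

We collect properties of the 2-adic logarithm in \ref{log}, divide the origami pairs into three
types in \ref{types}, and compare two pairs with the same $a$ in \ref{compare}.\\[2mm]
Now $p=2$ and $K=\QQ_2(i)$. Let $K^{\rm nr}$ be its maximal unramified extension, $\In$ its inertia
group, and $\Fr\in{\rm Gal}(\overline K/K)$ a Frobenius element. In this section {\it $O(r)$ stands
for an element of valuation $\ge r$, and $o(r)$ for an element of valuation $>r$}. For $r=\infty$
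both mean 0. Every unit of $K$ is of the form $i^\nu+O(\frac32)$. Since $\In$ acts trivially on the
residue field, we have for $\sigma\in\In$
\begin{equation}\label{root}
X^2=1+O(2)\ \Longrightarrow\ X=1+O(1),\quad\sigma X=X+o(1),\quad\sigma X+X=2+o(1).
\end{equation}

\subsection{The logarithm of $E$}\label{log}

\begin{prop}\label{logval}
There is a series $g=1+\frac15X+\dots\in\ZZ_2[[X]]$ such that
\[(\log z)^2=S^2g(Q)\ \mbox{ if }v(S)>0,\qquad(\log z)^2=-S^{-2}g(1/Q)\ \mbox{ if }v(S)<0.\]
In both cases $v(\log z)=|v(S)|$. If $v(S)=0$ and $v(D)\ne\frac12$, then
$v(\log z)=|v(D)-\frac12|-\frac12$.
\end{prop}
\begin{proof}
By (\ref{cm}), $Q(\varpi z)=h(Q)$ with $h(X)=-4X/(1-X)^2$. Put
$g=\prod_{n\ge0}(1-h^{\circ n}(X))^{-1}$. If $v(S)>0$, then $\varpi^nz\to0$, so
$(\log z)^2=\lim S(\varpi^nz)^2/(2i)^n=S^2g(Q)$. The second formula is the first one for $z+F$. The
last statement follows by applying these formulas to $\varpi z$.
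\end{proof}

By (\ref{addS}), $E^0=\{v(S)>0\}$ is a subgroup. The proposition shows that $\log$ maps $E^0$ onto
$\{v>0\}$ with kernel $\{0,M\}$. For $v(w)>\frac12$ let $\exp w$ be the preimage of $w$ with
$D=1+o(1)$.

\begin{prop}\label{move}
Let $v(D(z))\ge\frac12$. Let $\xi\in E^0$, $w=\log\xi$ and $r=v(w)$, and assume $\xi=\exp w$ if
$r>\frac12$. Then
\[S(z+\xi)=S+O(\min(2r,r+\tfrac12)).\]
If $r>\frac12$, then moreover $D(z+\xi)=D+2w+o(1+r)$ and $Q(z+\xi)=Q+o(3)$.
\end{prop}
\begin{proof}
We have $S=1+o(0)$, $S(\xi)=w+o(r)$ and $D(\xi)=1+O(2r)$. Insert this in (\ref{addS}) and
(\ref{addD}). The statement on $Q$ follows from $S(z+\xi)=S+o(1)$.
\end{proof}

\begin{prop}\label{unram}
If $D(z)\in K^{\rm nr}$ and $D(z)=\varpi+O(1)$, then $v(\log z)>0$.
\end{prop}
\begin{proof}
Write $D=\varpi+2\theta$. Both $\hat D$ and $\Fr D$ are equal to $\varpi+2\theta^2+O(\frac32)$. So
$z_1=\varpi z$ and $z_2=\Fr z$ satisfy $Q_1=Q_2+O(3)$. After replacing $z_1$ by $iz_1$ if
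necessary, $S_1^2=S_2^2+O(2)$. One of the numbers $S_1D_2\pm S_2D_1$ has valuation at most
$\frac32$, because their sum has valuation $\frac32$. By (\ref{addS}), one of the points
$z_1\mp z_2$ lies in $E^0$. Its logarithm has the same valuation as $\log z$.
\end{proof}

The {\it level} of a torsion point is the least $m\ge0$ such that $\varpi^m$ kills its 2-primary
part.

\begin{prop}\label{galois}
Let $T$ and $T'$ be torsion points of $E$.\\[1mm]
{\bf a)} If one of them has level at least 2, there are $\sigma\in\In$ and
$\zeta\in\langle i\rangle$ such that $\zeta\sigma T-T$ and $\zeta\sigma T'-T'$ lie in $\{0,M\}$ and
are not both zero.\\[1mm]
{\bf b)} If $T$ has level at most 1, then $\sigma T\in\langle i\rangle T$ for all $\sigma\in\In$.
Moreover $D(T)\in K^{\rm nr}$ and $\Fr D(T)=\pm\hat D(T)$.
\end{prop}
\begin{proof}
By the main theorem of complex multiplication \cite[Thm.~II.9.1]{Si}, the Artin symbol of an
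id\`ele $u$ of $k$ acts on the torsion of $E$ as $\alpha u^{-1}$, where $\alpha\in k$ generates the
ideal of $u$. We take $u\in K^\times$. Units $u$ correspond to $\In$ and give
$\alpha\in\langle i\rangle$. Uniformizers correspond to Frobenius elements and give
$\alpha\in\langle i\rangle\varpi$. This proves b). For a) take $u^{-1}=1+\varpi^{m-1}$, where $m$
is the larger of the two levels.
\end{proof}

\subsection{The three types}\label{types}
Let $(a,t)$ be an origami pair with $v(t)>0$. Put $s=t^2$, so that $v(s)\ge1$. Choose a point
$P=(t,y)$ of $W_a$ and let $z_0=\kappa_0(P)$, $z_1=\kappa_1(P)$. If $f(t)\ne0$, we have
\begin{equation}\label{basic}
\log z_1=-t\log z_0,\qquad S_0=tS_1,\qquad a=D_0D_1-sQ_1 .
\end{equation}
We also put $z=z_0+F$, $z^*=z_1+F$ and $\beta=i\mu^2$, so that $\beta^2=a^2-1$. For $t\ne0$,
(\ref{cm}) gives
\begin{equation}\label{star}
S^*=tS,\qquad D=\frac{a+1/s}{\beta},\qquad D^*=\frac{a+s}{\beta}.
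\end{equation}

\begin{prop}\label{three types}
The pair $(a,t)$ is of one of the following types.
\begin{itemize}
\item[\rm(A)] $v(a)\ge\frac12$, $v(D_1)\ge\frac12$ and $v(\log z_1)=v(s)$.
\item[\rm(B)] $v(a)=-v(s)$, $v(S)=0$, and $\log z=US$ with $U^2=g(s^2Q)$. Either $v(D)=\frac12$ or
$D=2+o(1)$.
\item[\rm(C)] $f(t)=0$ and $v(a)=-v(s)-1$.
\end{itemize}
\end{prop}
\begin{proof}
If $f(t)=0$, then $2a=-s-1/s$ and we have (C). Otherwise $S_1\ne0,\infty$. If $t=0$, then $z_1$ is
a torsion point with $D_1=\pm a$, and Proposition~\ref{logval} gives (A). So let $t\ne0$.

Suppose that neither $S_0$ nor $S_1$ is a unit. Then $|v(S_1)|=v(t)+|v(S_1)+v(t)|$, which forces
$v(S_1)<v(S_0)<0$. From $S_0\log z_0=-S_1\log z_1$ we get $g(1/Q_0)=g(1/Q_1)$. This is impossible,
because $g$ is injective on $\{v>0\}$.

If $S_1$ is a unit, then $v(\log z_1)=2v(t)>0$. Proposition~\ref{logval} gives $v(D_1)\ge\frac12$,
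and (\ref{basic}) gives $v(a)\ge\frac12$. This is (A).

If $S_0$ is a unit, then $v(S)=0$ and $t^2(\log z)^2=(\log z^*)^2=t^2S^2g(s^2Q)$. In particular
$\log z$ is a unit, so $v(D)\in\{0,\frac12,1\}$. We apply Proposition~\ref{logval} to $\varpi z$.
For $v(D)=0$ it gives $(\log z)^2=S^2/D^2+o(0)$. Then $D^2=1+o(0)$, which contradicts $v(S)=0$. For
$v(D)=1$ it gives $(\log z)^2=D^2/(4S^2)+o(0)$, and hence $D=2+o(1)$. Finally $D^*$ is a unit, so
$D-D^*=(1/s-s)/\beta$ is a unit. Thus $v(a)=v(\beta)=-v(s)$, and we have (B).
\end{proof}

\subsection{Two pairs on the same curve}\label{compare}
Let $(a,t)$ and $(a,t')$ be origami pairs with $v(t),v(t')>0$. We use the same $\mu$ for both and
mark the objects attached to $t'$ by a prime. Our aim is to show $s=s'$. We first treat parameters
that are close to each other.

\begin{prop}\label{near}
We have $s=s'$ in each of the following cases:\\
{\rm(i)} $(a,t)$ is of type {\rm(A)} and $t'=t+O(1)$;\\
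{\rm(ii)} $(a,t)$ is of type {\rm(B)} and $t'/t=1+O(\frac32)$.
\end{prop}
\begin{proof}
Put $x=t+\delta u$, with $\delta=2$ in (i) and $\delta=\varpi^3t$ in (ii). In both cases $f(t)$ is
a unit, and the coefficient of $u^n$ in
\[f(x)-f(t)=2(a+s)(x^2-s)+(x^2-s)^2\]
has valuation at least $3+\frac n4$. The binomial coefficients $\binom{1/4}{m}$ and
$\binom{-3/4}{m}$ have valuation at least $1-3m$ for $m\ge1$. So the branch $y(x)$ through $P$
converges on the disk $v(u)>-\frac14$, and $y(x)^{-3}=y(t)^{-3}(1+\sum_{n\ge1}h_nu^n)$ with
$v(h_n)\ge1+\frac n4$.

Let $H(x)=\log\kappa_1(x,y(x))+x\log\kappa_0(x,y(x))$. It vanishes at every $x$ in the disk for
which $(a,x)$ is an origami pair. We have $H'=\log\kappa_0$ and $H''=\mu/y^3$. Therefore
\[H=\delta\log(z_0)\,u+\frac{\mu\delta^2}{2y(t)^3}
\Big(u^2+\sum_{n\ge1}\frac{2h_n}{(n+1)(n+2)}u^{n+2}\Big).\]
The coefficients in the sum have valuation at least $2+\frac n4-\log_2(n+2)>0$. So $H$ has at most
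two zeros with $v(u)\ge0$. In (i), the points $\pm t$ and $\pm t'$ are such zeros, hence $s=s'$. In
(ii) we have $v(\mu)=-v(t)$, and the coefficients of $u$ and $u^2$ have valuations $v(t)+\frac32$
and $v(t)+2$. So $u=0$ is the only such zero, and $t'=t$.
\end{proof}

\begin{prop}\label{AA}
If both pairs are of type {\rm(A)}, then $s=s'$.
\end{prop}
\begin{proof}
Suppose not. By Proposition~\ref{near} we may assume $v(t)\ge1$ and $v(t')=\frac12$. The point
$T=z_1-\exp(\log z_1)$ is a torsion point, and Proposition~\ref{move} gives
\begin{equation}\label{DT}
D_1=D(T)+O(1+v(s)).
\end{equation}
By Proposition~\ref{logval}, either $v(D(T))=\frac12$ or $D(T)=0$. In the latter case $T$ has level
3. The same holds for $T'$.\\[2mm]
{\it Step 1: $T$ and $T'$ have level at most 1.} Let $\sigma\in\In$ satisfy $\sigma D(T)=\pm D(T)$,
where we take the minus sign if $D(T)=0$. By (\ref{DT}), $\sigma D_1=\pm D_1+o(1+v(s))$. In
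particular $\sigma Q_1=Q_1+o(1)$. From $D_0^2=1-s^2Q_1$ and (\ref{root}) we get
$\sigma D_0=D_0+o(2v(s))$. So (\ref{basic}) gives
\[\sigma a=\pm D_0D_1-sQ_1+o(1+v(s)).\]
Hence $v(\sigma a+a)$ is $1+v(s)$ for the minus sign and $\frac32$ for the plus sign. The same
applies to the second pair. The numbers $\frac32$, $1+v(s')=2$ and $1+v(s)\ge3$ are distinct. An
element $\sigma$ as in Proposition~\ref{galois}\,a) would therefore give two different values for
$v(\sigma a+a)$.\\[2mm]
{\it Step 2.} Put $A=D(T)$ and $A'=D(T')$. By Proposition~\ref{galois}\,b) they lie in
$K^{\rm nr}$ and satisfy $\Fr A=\pm\hat A$ and $\Fr A'=\pm\hat A'$. All four numbers have valuation
$\frac12$. We have $f(t)=1+O(\frac72)$, $s'=2i+O(2)$ and $f(t')=-3+O(\frac52)$. With
$D_1=(a+s)/y^2$ and (\ref{DT}) this yields $A=\pm a+O(2)$ and
\begin{equation}\label{AA1}
A'=\pm\frac{A+2i}{\sqrt{-3}}+O(2),\qquad\mbox{hence}\qquad
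\Fr A'=\pm\frac{\hat A+2i}{\sqrt{-3}}+O(2).
\end{equation}
We compute $\hat A'$ from the first formula. Put $\theta=2/A^2=1+O(\frac12)$ and $\eta=2i/A$. Then
$\eta^2=-2\theta$, and $\eta=\varpi+O(1)$ because $\eta\in K^{\rm nr}$. Up to $O(2)$ we obtain
\[2/A'^2\equiv\theta(1+\eta)^{-2}\equiv\theta(1+2\eta+\eta^2)\equiv\theta+2\varpi-2=\theta+2i .\]
So $\hat A'=\hat A+2i+O(2)$. Comparison with (\ref{AA1}) gives
$(\sqrt{-3}\pm1)(\hat A+2i)=O(2)$. But the two factors have valuations $1$ and $\frac12$.
\end{proof}

\begin{prop}\label{BB}
If both pairs are of type {\rm(B)}, then $s=s'$.
\end{prop}
\begin{proof}
Suppose not. We have $v(t)=v(t')$, and $t'$ may be replaced by $-t'$. By Proposition~\ref{near} we
may therefore assume $t'/t=i+O(\frac32)$, so that $s/s'=-1+O(\frac52)$. From (\ref{star}) we get
\begin{equation}\label{DD}
D'=D+\frac{s/s'-1}{1-s^2}(D-D^*)=2D^*-D+O(\tfrac52).
\end{equation}
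Note that (\ref{root}) applies to $U$ and to $D^*$, since $D^{*2}=1-s^2Q$.\\[2mm]
{\it Step 1: valuations.} If one of $D$, $D'$ were $2+o(1)$, the other would be $o(1)$, which is
not allowed in type (B). So $v(D)=v(D')=\frac12$, and (\ref{DD}) gives
\begin{equation}\label{QQ}
Q'-Q=D^2-D'^2=4(D-1)+o(3).
\end{equation}
Hence $v(\hat D'-\hat D)=1$. Proposition~\ref{logval} for $\varpi z$ and $\varpi z'$ shows that
$v(\hat D)$ and $v(\hat D')$ lie in $\{\frac12,\frac32\}$. So both are $\frac12$. Since
$1+Q=\hat DD^2$, we find $v(1+Q)=\frac32$ and
\begin{equation}\label{vals}
v(Q-1/Q)=\tfrac52,\qquad v(S\pm i/S)=\tfrac34 .
\end{equation}
The same holds for $z'$.\\[2mm]
{\it Step 2: the action of inertia.} Since $v(\log\varpi z)=\frac12$, we can write
$\varpi z=T+\xi$ with a torsion point $T$ and $\xi\in E^0$. Define $T'$ in the same way.\\[1mm]
{\sc Claim.} Let $\sigma\in\In$ and $\zeta\in\langle i\rangle$ satisfy
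$\zeta\sigma T-T\in\{0,M\}$. Then
\[\zeta\sigma z=z+\exp w+\tau\quad\mbox{with}\quad v(w)>\tfrac12,\quad\varpi\tau=\zeta\sigma T-T.\]
{\it Proof of the claim.} Put $w=\log\zeta\sigma z-\log z$ and $r=v(w)$. Then $r>0$. Choose
$\eta\in E^0$ with $\log\eta=w$, taking $\eta=\exp w$ if $r>\frac12$. For
$\tau=\zeta\sigma z-z-\eta$ we have
\[\varpi\tau=(\zeta\sigma T-T)+(\zeta\sigma\xi-\xi-\varpi\eta).\]
The second bracket is a torsion point of $E^0$, so it is $0$ or $M$. By (\ref{addD}), the function
$D$ is multiplicative up to $O(2)$ on the subgroup $\{v(S)\ge\frac12\}$. We have
$D(\varpi\eta)=1+o(1)$ by (\ref{cm}), and $\sigma D(\xi)\cdot D(\xi)=1+o(1)$ by (\ref{root}). So
the bracket is $0$. In particular $2\tau=0$.

Let $\tilde S=S(\zeta\sigma z)$. Then
\begin{equation}\label{w}
w=\sigma U\cdot\tilde S-US=\tilde S-S+O(1).
\end{equation}
By (\ref{cm}), $\tilde S$ is $\pm S(z+\eta)$ or $\pm i/S(z+\eta)$. If $r\le\frac12$,
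Proposition~\ref{move} and (\ref{vals}) would give $r\ge\min(2r,\frac34)$, which is absurd. This
proves the claim.\\[2mm]
{\it Step 3: $T$ and $T'$ have level at most 1.} Otherwise take $\sigma$ as in
Proposition~\ref{galois}\,a). The claim and Proposition~\ref{move} give $\sigma Q=Q^{\pm1}+o(3)$
and $\sigma Q'=Q'^{\pm1}+o(3)$, where at least one exponent is $-1$. By (\ref{vals}),
$\sigma D^2=D^2+O(\frac52)$, and so $\sigma D=D+o(1)$. Now (\ref{QQ}) shows
\[\sigma Q'-Q'=\sigma Q-Q+o(3).\]
By (\ref{vals}) both exponents must be $-1$. Then $(Q-Q')(1+1/(QQ'))=o(3)$. But $v(Q-Q')=2$ and
$QQ'=1+O(2)$, so this product has valuation 3.\\[2mm]
{\it Step 4.} By Proposition~\ref{galois}\,b), the claim now applies to every $\sigma\in\In$, with
$\tau\in\{0,M\}$. If $\tau=M$, then $\tilde S=-S+o(1)$, and (\ref{w}) and (\ref{root}) give
$w=2+o(1)$. By Proposition~\ref{move},
\begin{equation}\label{swap}
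\sigma D+D=4+o(2).
\end{equation}
If $\tau=0$, then $\tilde S=S+O(r+\frac12)$. From $U^2=g(s^2Q)$ and (\ref{root}) we get
$\sigma U=U+O(r+\frac32)$. So $w=O(r+\frac12)$ by (\ref{w}). This means $w=0$ and $\sigma D=D$. In
both cases $v(\sigma D+D)\le2$. In the same way $v(\sigma D'+D')\le2$ for all $\sigma\in\In$.

Since $v(\hat D)>0$, we have $D=\varpi+o(\frac12)$. As $\log z$ is a unit,
Proposition~\ref{unram} shows that $D\notin K^{\rm nr}$. So some $\sigma\in\In$ satisfies
(\ref{swap}). For this $\sigma$, (\ref{DD}) and (\ref{root}) give
\[\sigma D'+D'=2(\sigma D^*+D^*)-4+o(2)=o(2),\]
a contradiction.
\end{proof}

\begin{cor}\label{unique}
If $(a,t)$ and $(a,t')$ are any two origami pairs, then $t'\in\{\pm t^{\pm1}\}$.
\end{cor}
\begin{proof}
For a unit $x$ of $K$, one of the four maps $x\mapsto(i^\nu x-1)/(i^\nu x+1)$ in $\Sym$ sends $x$
to an element of positive valuation. Using these maps and $x\mapsto1/x$ we may assume $v(t)>0$.
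Then $v(a)\ne0$ by Proposition~\ref{three types}. The four maps send $a$ to $(3\mp a)/(1\pm a)$,
which is a unit. By the same proposition $t'$ cannot be a unit. Using $V$ we may thus assume
$v(t')>0$, and we have to show $s=s'$.

If one pair is of type (A), so is the other, because $v(a)>0$. Two pairs of type (A) or of type (B)
are covered by Propositions~\ref{AA} and~\ref{BB}. Two pairs of type (C) satisfy $s+1/s=s'+1/s'$,
so $s=s'$. Finally suppose that $(a,t)$ is of type (B) and $(a,t')$ of type (C). Then
$v(t/t')=\frac12$, so $s/s'=2i+O(2)$. Moreover $2a=-s'-1/s'$ and $2\beta=\pm(1/s'-s')$. By
(\ref{star}),
\[D=\pm\frac{2s'/s-1-s'^2}{1-s'^2}=\varpi+O(1),\]
and this number lies in $K$. Since $\log z$ is a unit, this contradicts Proposition~\ref{unram}.
\end{proof}

\section{The intersection points}\label{four}

We prove the main theorem in \ref{result} and count the intersection points in \ref{counting}.

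\subsection{The main result}\label{result}

\begin{thm}\label{main}
Every point of $C(W)$ lies on at most one origami curve other than $C(W)$. More precisely, either
all origami forms on $W_a$ are multiples of $dx/y^2$, or there is a $t\in\PP^1(k)$ such that they
are exactly the nonzero multiples of
\[dx/y^2,\quad\omega_t,\quad\omega_{-t},\quad\omega_{1/t},\quad\omega_{-1/t}.\]
\end{thm}
\begin{proof}
The second statement follows from Proposition~\ref{list}, Proposition~\ref{mixed} and
Corollary~\ref{unique}. The group $V$ lifts to automorphisms of $W_a$, which permute the last four
forms transitively up to scalars. So these forms generate the same origami curve.
\end{proof}

\begin{cor}
{\bf a)} If $W_a$ lies on another origami curve, then $v(j(a))$ is an even integer $\le6$ under
every isomorphism $\CC\cong\overline\QQ_2$.\\[1mm]
{\bf b)} The only origami curve through the Fermat quartic, or through $y^4=x^3-1$, is $C(W)$.
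\end{cor}
\begin{proof}
We have $v(j(a))=6$ for $v(a)>0$ and $v(j(a))=6+2v(a)$ for $v(a)<0$. So a) follows from
Proposition~\ref{three types}. It excludes $y^4=x^3-1$, which has $j=0$. On the Fermat quartic
$W_0$, an automorphism carries $dx/y^2$ to a multiple of $\omega_0$. So the theorem applies with
$t=0$, and all origami forms generate $C(W)$.
\end{proof}

\subsection{Counting by the number of squares}\label{counting}
Let $\mathcal L=\{(b_0,b_1)\in\ZZ[i]^2:b_0\equiv b_1\bmod\varpi\}$. For $t\in\PP^1(k)$ write
$t=b_0/b_1$ with a primitive vector $(b_0,b_1)$ of this $\ZZ[i]$-module. Then
$r(t)=\frac12(|b_0|^2+|b_1|^2)$ is an odd integer, and $r(t)=1$ exactly for $t\in\Omega$. Put
\[\Phi=b_0\kappa_0+b_1\kappa_1,\qquad T(a,t)=\Phi(P)-\Phi(R),\quad\mbox{where }x(P)=t.\]
The points $\kappa_0(R)$ and $\kappa_1(R)$ are the two different poles of $S$. So
$\Phi(R)=(b_0+b_1)F+b_0M$, which lies in $\{0,M\}$ and is independent of $a$ and $R$. Since
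$\kappa_\nu\circ c=i\kappa_\nu+M$, other choices of $P$ and $\mu$ multiply $T(a,t)$ by a power of
$i$.

\begin{prop}\label{squares}
The pair $(a,t)$ is an origami pair if and only if $T(a,t)$ is a torsion point. Its origami curve
then has $2r(t)\cdot|\ZZ[i]\,T(a,t)|$ squares.
\end{prop}
\begin{proof}
The first statement is Proposition~\ref{list}\,a). Let $\mathcal L'$ be the module of all
$(b_0,b_1)\in k^2$ for which $\varpi^{-1}(b_0\kappa_0^*+b_1\kappa_1^*)\omega_E$ is the pullback of
$\omega_E$ by a morphism. The forms $\kappa_\nu^*\omega_E$ are orthogonal, as they have different
eigenvalues under $x\mapsto-x$. So this morphism has degree $|b_0|^2+|b_1|^2$, which cannot lie
strictly between 0 and 2. The module $\mathcal L'$ contains $\varpi\ZZ[i]^2$. Every complex number
has distance at most 1 from $\varpi\ZZ[i]$, with equality only on $1+\varpi\ZZ[i]$. Hence
$\mathcal L'\subset\mathcal L$. Transporting $\kappa_1$ by $\Sym$ gives a morphism of degree 2 with
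$t=1$. So $(1,1)\in\mathcal L'$, and $\mathcal L'=\mathcal L$.

Thus $\Phi-\Phi(R)=\varpi\phi$ for a morphism $\phi$ of degree $2r(t)$ with $\phi(R)=0$ and
$\phi\circ c=i\phi$. The absolute periods of $\phi^*\omega_E$ form a $\ZZ[i]$-submodule of the
lattice of $E$. It is the whole lattice, because $(b_0,b_1)$ is primitive. The zeros of $\omega_t$
map to the points $i^\nu\phi(P)$, whose differences generate
$\ZZ[i]\varpi\phi(P)=\ZZ[i]\,T(a,t)$.
\end{proof}

\begin{prop}\label{fibres}
Let $t\in\PP^1(k)-\Omega$, $r=r(t)$ and $T\in E$. The number of $a\in\CC-\{\pm1\}$ with
$T(a,t)\in\langle i\rangle T$ is $\frac{r-1}2$ if $T\in\{0,M\}$, and
$\frac r2\,|\langle i\rangle T|$ otherwise.
\end{prop}
\begin{proof}
The function $D$ is the quotient map of $E$ by $\langle i\rangle$. So $\Theta(a)=D(T(a,t))$ is a
rational function of $a$, and we have to count its fibres. Put $s=t^2$ and $z_\nu=\kappa_\nu(P)$.

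The point $(z_0,z_1)$ lies on the curve $\Gamma=\{S_0=tS_1\}\subset E\times E$. This curve is
irreducible because $t^4\ne1$, and it is linearly equivalent to the sum of two fibres of each
projection. So $b_0z_0+b_1z_1$ has degree $2|b_0|^2+2|b_1|^2=4r$ on $\Gamma$. The function
$a=D_0D_1-sQ_1$ on $\Gamma$ has two poles of order 4, and $D$ has degree 4 on $E$. Hence
$\deg\Theta=4\cdot4r/8=2r$.

Differentiating $Q_1=(1-a^2)/f(t)$ with respect to $a$ gives
\[\frac{dS_0}{S_0}=\frac{dS_1}{S_1}=-\frac{(a+s)(1+as)}{2(1-a^2)f(t)}\,da,\qquad
b_0\frac{dS_0}{D_0}+b_1\frac{dS_1}{D_1}=-\frac{b_1\mu y}{2(1-a^2)}\,da .\]
Since $16\,\omega_E^4=dD^4/(1-D^2)^3$, we obtain
\[\frac{d\Theta^4}{(1-\Theta^2)^3}=b_1^4\,\frac{1+2as+s^2}{(1-a^2)^3}\,da^4 .\]
Let $a_t=-\frac12(s+1/s)$, which is different from $\pm1$ and $\infty$. Comparing orders on both
sides, we find the ramification of $\Theta$. The points $\pm1$, $\infty$ and $a_t$ lie over
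$\{\pm1\}$, with local degrees $1,1,1$ and $5$. At every other point the local degree is 4 over
$\pm1$, it is 2 over $\infty$, and it is 1 elsewhere. This proves the assertion for
$T\notin\{0,M\}$.

For $a=a_t$ we can take $P=R$, so $\Theta(a_t)=1$. As $2r\equiv2\bmod4$, exactly one of the points
$\pm1,\infty$ lies over $1$ and two lie over $-1$. The required numbers are therefore
$1+\frac{2r-6}4$ for $T=0$ and $\frac{2r-2}4$ for $T=M$.
\end{proof}

Let $\chi$ be the nontrivial character modulo 4. For odd positive integers $m$ put
$\psi(m)=m\prod_{p\mid m}(1-\chi(p)/p)$, and let $\psi$ vanish at all other arguments. Let
\[B(m)=\sum_{\mathfrak a}\big|(\ZZ[i]/\mathfrak a)^\times\big|,\]
where $\mathfrak a$ runs over the ideals of norm $m$. This is the number of $T\in E$ with
$|\ZZ[i]T|=m$. In terms of the Dedekind zeta function $\zeta_k$,
\[\sum\frac{\psi(m)}{m^z}=(1-2^{1-z})\frac{\zeta(z)\zeta(z-1)}{\zeta_k(z)},\qquad
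\sum\frac{B(m)}{m^z}=\frac{\zeta_k(z-1)}{\zeta_k(z)} .\]

\begin{thm}\label{count}
Let $N(n)$ be the number of points of $C(W)$ that lie on another origami curve with $n$ squares.
Then $N(n)=0$ if $n$ is odd or $n\in\{2,4,8\}$. For all other $n=2m$ we have
\[N(2m)=\frac18\Big(B(m)+\sum_{r\mid m}r\,\psi(r)B(m/r)-\psi(m)-\psi(m/2)\Big)>0 .\]
No point is counted for two values of $n$, and
$\sum_{n\le X}N(n)\sim X^3/(72\pi\zeta(3))$.
\end{thm}
\begin{proof}
By Theorem~\ref{main}, every other origami curve through a point of $C(W)$ comes from an origami
pair, and different $\Sym$-orbits of origami pairs give different points of $C(W)$. So we count
orbits, using Proposition~\ref{squares}. The number of squares is always even.

An orbit with $t\in\Omega$ has a representative with $t=0$, and then $a$ is determined up to sign.
Here $(b_0,b_1)=(0,\varpi)$ and $D(T(a,0))=1-2/a^2$. These orbits thus correspond to the
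$\langle i\rangle$-orbits of torsion points outside $\{0,M\}$. The orbit $\{F,F+M\}$ gives $a=0$,
where $\omega_0$ generates $C(W)$ itself. It is the only orbit with 8 squares, since $r(t)$ is odd.
Hence all other orbits give curves different from $C(W)$, and $N(2)=N(4)=N(8)=0$. For $m\ne1,2,4$
the orbits with $t\in\Omega$ contribute $B(m)/4$ to $N(2m)$.

By Jacobi's four square theorem, the number of vectors in $\mathcal L$ with $|b_0|^2+|b_1|^2=2r$ is
24 times the sum of the odd divisors of $r$. Dividing the Dirichlet series by $\zeta_k$, we find
$24\psi(r)$ primitive vectors, hence $6\psi(r)$ values of $t$ with $r(t)=r$. The group $\Sym$ acts
freely on $\PP^1(k)-\Omega$, because the other points with nontrivial stabilizer generate
$k(\sqrt2)$ or $k(\sqrt3)$. By Proposition~\ref{fibres}, each odd divisor $r>1$ of $m$ contributes
\[\frac{\psi(r)}4\cdot\frac{r-1}2\quad\mbox{if }m/r\le2,\qquad
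\frac{\psi(r)}4\cdot\frac r2\,B(m/r)\quad\mbox{otherwise.}\]
Adding up gives the formula. The contribution of the largest odd divisor of $m$ is positive.

Finally, the numbers $\sum_{r\mid m}r\psi(r)B(m/r)$ have Dirichlet series $\zeta(z-2)G(z)$, where
$G(z)=(1-2^{2-z})\zeta(z-1)/\zeta_k(z)$ converges absolutely for ${\rm Re}\,z>2$. Their sum over
$m\le X/2$ is therefore asymptotic to $G(3)X^3/24$. From $\zeta_k(3)=\zeta(3)\pi^3/32$ we get
$G(3)=8/(3\pi\zeta(3))$. The sums of $B$ and of $\psi$ grow only like $X^2$.
\end{proof}

The first values are as follows.
\[\begin{array}{c|ccccccccc}
n&6&10&12&14&16&18&20&22&24\\\hline
N(n)&1&4&1&6&1&14&4&15&3
\end{array}\]
The points for $n=6$ and $n=12$ are $a=-3i/4$ and $a=11i/2$, both with $t=1+i$.

\end{document}
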